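\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{organization}{Organization of article}
\newtheorem*{conventions}{Conventions}
\newtheorem*{notation}{Notation}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Amp}{\mathrm{Amp}}
\newcommand{\Ampc}{\mathrm{Amp}^{\mathrm{cyl}}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\wD}{\widetilde{D}}

\begin{document}

\title[A uniform construction of polarized cylinders]{A uniform construction of polarized cylinders in Du Val del Pezzo surfaces of degree at least two}
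\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sawahara proved that a Du Val del Pezzo surface of degree at least $2$ with an anti-canonical polar cylinder has an $H$-polar cylinder for every ample $\mathbb{Q}$-divisor $H$.
We give a short proof of this theorem. One construction covers all these degrees, and it does not use the classification of singularity types.
\end{abstract}

\maketitle

We work over an algebraically closed field of characteristic $0$.

\section{Introduction}\label{1}

A {\it cylinder} in a normal projective variety $X$ is an open subset isomorphic to a product $\bA^1 \times Z$.
Given an ample $\bQ$-divisor $H$, the cylinder is {\it $H$-polar} if its complement is the support of an effective $\bQ$-divisor $D \sim_{\bQ} H$.
Kishimoto, Prokhorov and Zaidenberg \cite{KPZ11,KPZ13} showed that such cylinders detect the non-trivial $\bG_a$-actions on the affine cone $\Spec \bigoplus_{k \ge 0} H^0(X,kH)$.
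One therefore wants to know which polarizations of a given variety have them.

\begin{defin}
For a normal projective rational surface $S$, let $\Amp(S)$ be the set of classes of ample $\bQ$-divisors.
The {\it cylindrical ample set} $\Ampc(S)$ consists of those $H \in \Amp(S)$ for which $S$ has an $H$-polar cylinder.
\end{defin}

According to Cheltsov, Park and Won, the anti-canonical polarization should be the hardest one on a del Pezzo surface.

\begin{conj}[\cite{CPW17}]\label{conj}
For a del Pezzo surface $S$ with quotient singularities, the conditions $-K_S \in \Ampc(S)$ and $\Ampc(S) = \Amp(S)$ are equivalent.
\end{conj}

The same authors determined the Du Val del Pezzo surfaces with $-K_S \in \Ampc(S)$, extending the results of \cite{KPZ11,KPZ14,CPW16a} on smooth surfaces.
We need only the following part of their answer.

\begin{thm}[{\cite[Theorem 1.5 (I)]{CPW16b}}]\label{CPW}
Let $S$ be a smooth del Pezzo surface of degree $3$, or a Du Val del Pezzo surface of degree $2$ whose singular points, if any, are all of type $\mathsf{A}_1$.
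Then $-K_S \notin \Ampc(S)$.
\end{thm}

Conjecture \ref{conj} was proved for smooth surfaces in \cite{CPW17}.
Sawahara proved it for Du Val surfaces of degree at least $3$ in \cite{Saw25}, and of degree $2$ in \cite{Saw}.
Degree $1$ is the subject of a preprint of Belousov and Viswanathan \cite{BV}, and is not considered here.
The purpose of this article is to give a simpler proof of the main theorem of \cite{Saw}:

\begin{thm}[Sawahara]\label{main}
For a Du Val del Pezzo surface $S$ of degree at least $2$, we have $\Ampc(S) = \Amp(S)$ if and only if $-K_S \in \Ampc(S)$.
\end{thm}

As in \cite{Saw}, Theorem \ref{CPW} only serves to discard the surfaces listed in it. The task is to construct cylinders in all the other surfaces, for all polarizations.
The proof in \cite{Saw} refers to \cite{Saw25} for degree at least $3$.
In degree $2$, it chooses a $\bP^1$-fibration on the minimal resolution according to the singularity type, determines the singular fibers, and carries out six separate constructions.

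We use none of these existence results, and no classification of singularity types or of singular fibers.
On the minimal resolution we write $-K = F+A+B$, where $F$ is the fiber class of a $\bP^1$-fibration and $A$, $B$ are effective classes of degree $1$ on the fibers.
The pull-back of any ample class then takes the form
\begin{align*}
aA + bB + cF + \sum_i c_i e_i \qquad (a,b,c,c_i > 0),
\end{align*}
where the $e_i$ have the intersection numbers of the exceptional divisors of a contraction onto a Hirzebruch surface.
The main observation is that the reflections in $(-2)$-curves fix this pull-back, and can be used to turn the $e_i$ into actual exceptional divisors.
The expression above then gives the required divisor, whatever the singularities are.

\begin{rem}
Several ingredients are borrowed.
The cylinders in Lemma \ref{hirz} are those of \cite[Lemma 2.3]{Saw25}.
The ordering of coefficients and the test class $C$ in Proposition \ref{decomp} are modeled on the treatment of the $\mathsf{A}_2$ case in \cite[\S 4.7]{Saw}.
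Small perturbations of coefficients are used in the same way in \cite{CPW17}.
Lemmas \ref{refl} and \ref{contr} are forms of classical facts (see \cite{Dem80} and \cite[\S 8.2]{Dol12}); we include their proofs.
\end{rem}

\begin{organization}
Section \ref{2} collects standard facts.
Section \ref{3} treats the reflections and the decomposition $-K = F+A+B$.
The cylinders are constructed in Section \ref{4}, and Theorem \ref{main} is deduced in Section \ref{5}.
\end{organization}

\begin{conventions}
Let $Y$ be a smooth projective rational surface.
An {\it $m$-curve} is a smooth rational curve on $Y$ of self-intersection $m$.
An {\it $m$-class} is an element $\xi \in \Pic(Y)$ with $\xi^2 = m$ and $-K_Y \cdot \xi = m+2$.
A {\it fiber class} is the class of a fiber of a $\bP^1$-fibration $Y \to \bP^1$.
We often use one letter for a divisor and its class.
\end{conventions}

\begin{notation}
We write $\bF_k$ for the Hirzebruch surface of degree $k$, $\bA^1_{\ast}$ for $\bA^1 \setminus \{0\}$, and $\Pic(Y)_{\bQ}$ for $\Pic(Y) \otimes \bQ$.
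\end{notation}

\section{Preliminaries}\label{2}

\subsection{Basic results}

Let $\pi : Y \to V$ be a birational morphism of smooth projective rational surfaces, factored into $n$ blow-ups of points.
By the {\it exceptional divisors} of $\pi$ we mean the total transforms $E_1,\dots,E_n$ on $Y$ of the $n$ exceptional curves.
They are effective, their supports cover the exceptional locus, and their classes are pairwise orthogonal $(-1)$-classes.
Every divisor $D$ on $Y$ satisfies
\begin{align}\label{pull}
\pi^{\ast}\pi_{\ast}D = D + \sum_{i=1}^n (D \cdot E_i)E_i .
\end{align}

\begin{lem}\label{hirz}
Let $V \to \bP^1$ be a $\bP^1$-bundle with fiber $F$. Let $A$ and $B$ be divisors on $V$ such that $A \cdot F = B \cdot F = 1$ and $F+A+B \sim -K_V$. Then:
\begin{enumerate}
\item $A \cdot B = 1$.
\item If $A$ and $B$ are effective, then $V \setminus \Supp(F_0+A+B)$ is an affine cylinder for some fiber $F_0$.
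\end{enumerate}
\end{lem}

\begin{proof}
(1) The class of $A$ is that of a section plus a multiple of $F$. Hence $A \cdot (A+K_V) = -2$ by adjunction, that is, $A \cdot (F+B) = 2$.

(2) Each of $A$ and $B$ consists of one section and some fibers. Call the sections $\Sigma_A$ and $\Sigma_B$.
If $\Sigma_A = \Sigma_B$, take any $F_0$.
We then remove one section and at least one fiber, which leaves $\bA^1 \times Z$ with $Z$ open in $\bA^1$.

If $\Sigma_A \neq \Sigma_B$, then (1) reads $\Sigma_A \cdot \Sigma_B + k = 1$, where $k$ is the number of fibers in $A+B$, counted with multiplicity.
So one fiber $F_0$ contains both $\Sigma_A \cap \Sigma_B$ and the vertical part of $A+B$.
The sections are disjoint in $V \setminus F_0$, so there is a trivialization $V \setminus F_0 \simeq \bA^1 \times \bP^1$ in which they become $\bA^1 \times \{0\}$ and $\bA^1 \times \{\infty\}$.
Their complement is $\bA^1 \times \bA^1_{\ast}$.
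\end{proof}

\subsection{Du Val del Pezzo surfaces and weak del Pezzo surfaces}

A {\it weak del Pezzo surface} is a smooth projective surface $Y$ such that $-K_Y$ is nef and big.
We write $K := K_Y$, and call $d := K^2$ the {\it degree} of $Y$.
The following facts are standard.

\begin{itemize}
\item[(W1)] Either $Y$ is $\bF_0$ or $\bF_2$, or it has a birational morphism to $\bP^2$ (\cite[Theorem 8.1.15]{Dol12}). Thus $Y$ is rational, and $\Pic(Y)$ is a non-degenerate lattice of rank $10-d$.
\item[(W2)] The lattice $K^{\perp} \subset \Pic(Y)$ is even and negative definite, and $d\,\xi^2 \le (K \cdot \xi)^2$ for every class $\xi$ (Riemann--Roch and the Hodge index theorem).
\item[(W3)] An irreducible curve of negative self-intersection is a $(-1)$-curve or a $(-2)$-curve, and the irreducible curves orthogonal to $K$ are the $(-2)$-curves (adjunction and (W2)).
\item[(W4)] An $m$-class $\xi$ with $m \ge -1$ has $h^0(\xi) \ge m+2$, so it is effective. Indeed, $\chi(\xi) = m+2$, and $h^2(\xi) = h^0(K-\xi) = 0$ because $-K \cdot (K-\xi) < 0$.
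\end{itemize}

A {\it Du Val del Pezzo surface} is a normal projective surface $S$ with at worst Du Val singularities and with $-K_S$ ample. Its {\it degree} is $K_S^2$.
The minimal resolution $f : Y \to S$ satisfies $K_Y = f^{\ast}K_S$. Hence $Y$ is a weak del Pezzo surface of the same degree, and $f$ contracts exactly the $(-2)$-curves.

\section{Divisor classes on weak del Pezzo surfaces}\label{3}

In this section, $Y$ is a weak del Pezzo surface of degree $d \le 8$, and $n := 8-d$.

\subsection{Reflections in $(-2)$-curves}

Let $\Lambda \subset K^{\perp}$ be the subgroup generated by the $(-2)$-curves.
Each $(-2)$-curve $R$ defines a reflection $s_R(\xi) := \xi + (\xi \cdot R)R$ of $\Pic(Y)$.
Let $W(Y)$ be the group generated by these reflections.
It preserves the intersection form, the class $K$ and the subgroup $\Lambda$.

\begin{lem}\label{refl}
Let $\xi$ be an $m$-class with $m \in \{-1,0\}$.
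There is $w \in W(Y)$, fixing every nef class orthogonal to $\xi$, such that $w\xi$ is the class of a $(-1)$-curve if $m=-1$, and a fiber class if $m=0$.
\end{lem}

\begin{proof}
As long as some $(-2)$-curve $R$ has $\xi \cdot R < 0$, replace $\xi$ by $s_R(\xi)$.
Such an $R$ is a component of a member of $|\xi|$, so $s_R$ fixes the nef classes orthogonal to $\xi$.
The degree of $\xi$ with respect to a fixed ample divisor drops at each step, and stays positive by (W4).
Hence the process stops, and we may assume $\xi \cdot R \ge 0$ for all $(-2)$-curves $R$.

Suppose that $\xi \cdot E < 0$ for an irreducible curve $E$.
As $\xi$ is effective, $E^2<0$, so $E$ is a $(-1)$-curve.
Put $k := m+2$. Then $\xi - kE \in K^{\perp}$ and $(\xi-kE)^2 \ge m+2k-k^2 = 0$.
By (W2) we get $\xi = kE$, which forces $m=-1$ and $\xi = E$.
Since a $(-1)$-class is not nef, this settles the case $m=-1$. It also shows that $\xi$ is nef when $m=0$.

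In the latter case, the moving part $M$ of $|\xi|$ is non-zero by (W4), and $0 \le M^2 \le M \cdot \xi \le \xi^2 = 0$.
So $|M|$ is free and induces a fibration $Y \to \bP^1$ with connected fibers, whose general fiber $G$ satisfies $G^2 = G \cdot \xi = 0$.
We have $-K \cdot G > 0$ by (W3), so $G$ is a $0$-curve by adjunction.
Now $\xi - G \in K^{\perp}$ has square $0$, and therefore $\xi = G$.
\end{proof}

\begin{lem}\label{contr}
Let $F$ be the fiber class of a $\bP^1$-fibration $Y \to \bP^1$, and let $e_1,\dots,e_n$ be pairwise orthogonal $(-1)$-classes orthogonal to $F$.
Then there are $w \in W(Y)$ with $wF = F$ and a birational morphism $\pi : Y \to V$ over $\bP^1$ onto a $\bP^1$-bundle, whose exceptional divisors have the classes $we_1,\dots,we_n$.
\end{lem}

\begin{proof}
We use induction on $n$. If $n=0$, then $Y$ has Picard number $2$ and is itself a $\bP^1$-bundle.
If $n>0$, then by Lemma \ref{refl} we may assume that $e_n$ is the class of a $(-1)$-curve $E$, which lies in a fiber.
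Let $\sigma : Y \to Y'$ be its contraction.
Then $Y'$ is a weak del Pezzo surface of degree $d+1$, and $F,e_1,\dots,e_{n-1}$ are pull-backs of classes on $Y'$ satisfying the hypotheses.
No $(-2)$-curve of $Y'$ passes through $\sigma(E)$, by (W3) for $Y$.
Thus $(-2)$-curves pull back to $(-2)$-curves, and each element of $W(Y')$ lifts to an element of $W(Y)$ fixing $E$.
It remains to apply the induction hypothesis to $Y'$.
\end{proof}

\subsection{A decomposition of the anti-canonical class}

\begin{defin}
A {\it triangle} on $Y$ is a triple $(F,A,B)$ of elements of $\Pic(Y)$ such that:
\begin{itemize}
\item[(T1)] $F+A+B = -K$ and $F \cdot A = F \cdot B = A \cdot B = 1$;
\item[(T2)] each of $A$ and $B$ either has square $-1$, $0$ or $1$, or belongs to $\Lambda$;
\item[(T3)] $F$ is a fiber class.
\end{itemize}
\end{defin}

Conditions (T1) and (T2) are invariant under $W(Y)$.
By (T1) we have $-K \cdot A = A^2+2$; in particular, $A^2 = -2$ if $A \in \Lambda$. The same holds for $B$.

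\begin{lem}\label{eff}
If $(F,A,B)$ is a triangle, then $A$ and $B$ are effective.
\end{lem}

\begin{proof}
By symmetry and (W4), it suffices to treat $A \in \Lambda$.
Write $A = A_+ - A_-$, where $A_{\pm}$ are effective sums of $(-2)$-curves with no common component.
Then $-2 = A^2 \le A_+^2 + A_-^2$, so one of $A_{\pm}$ has class zero by (W2).
Since $F$ is nef and $F \cdot A = 1$, we conclude that $A = A_+$.
\end{proof}

\begin{prop}\label{exist}
The surface $Y$ has a triangle in each of the following cases:
\begin{enumerate}
\item $4 \le d \le 8$ and $Y \not\simeq \bF_0, \bF_2$;
\item $d=3$ and $Y$ contains a $(-2)$-curve;
\item $d=2$ and $Y$ contains two $(-2)$-curves with intersection number $1$.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to find a triple satisfying (T1), (T2) and $F^2=0$. For then $F$ is a $0$-class, and Lemma \ref{refl} moves the triple to a triangle.
By (W1) there is a birational morphism $Y \to \bP^2$. Let $\ell$ be the pull-back of a line, and let $E_0,\dots,E_n$ be the exceptional divisors.

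In case (1) we have $n \le 4$. Write $\{1,\dots,n\} = I \sqcup J$ with $|I|,|J| \le 2$, and take
\begin{align*}
F := \ell - E_0, \qquad A := \ell - \sum_{i \in I}E_i, \qquad B := \ell - \sum_{j \in J}E_j .
\end{align*}

In case (2), let $A$ be a $(-2)$-curve.
Since $K,E_0,\dots,E_n$ span $\Pic(Y)_{\bQ}$, we have $A \cdot E_i \neq 0$ for some $i$.
Let $B$ be whichever of the $(-1)$-classes $E_i$ and $s_A(E_i)$ has $A \cdot B > 0$.
The inequality in (W2), applied to $A+B$, reads $3(2A \cdot B - 3) \le 1$. Hence $A \cdot B = 1$.
In case (3), let $A$ and $B$ be the two given curves.

In both of these cases $-K \cdot (A+B) = d-2$.
The class $F := -K-A-B$ satisfies $F \cdot A = F \cdot B = 1$ and $-K \cdot F = 2$, and therefore $F^2 = F \cdot (-K-A-B) = 0$.
\end{proof}

\section{Construction of cylinders}\label{4}

Let $S$ be a Du Val del Pezzo surface of degree $d \le 8$, let $f : Y \to S$ be its minimal resolution, and put $n := 8-d$.
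In this section we assume that $Y$ has a triangle $(F,A,B)$.

Fix $H \in \Amp(S)$ and put $L := f^{\ast}H$.
This class is orthogonal to the $(-2)$-curves, so it is fixed by $W(Y)$. Moreover,
\begin{align}\label{pos}
L \cdot \xi > 0 \quad \text{for every $m$-class $\xi$ with $m \ge -1$.}
\end{align}
Indeed, $|\xi|$ has a member by (W4), and $f$ does not contract all of its components because $-K \cdot \xi > 0$.

\subsection{A decomposition of the polarization}

\begin{prop}\label{decomp}
There are pairwise orthogonal $(-1)$-classes $e_1,\dots,e_n$ orthogonal to $F$, and positive rational numbers $a,b,c,c_1,\dots,c_n$, such that
\begin{align}\label{L}
L = aA + bB + cF + \sum_{i=1}^n c_ie_i \quad \text{in } \Pic(Y)_{\bQ}.
\end{align}
\end{prop}

\begin{proof}
{\bf Step 1:} (Vertical classes).
Contracting $(-1)$-curves in the fibers of $|F|$, we obtain a birational morphism $\tau$ from $Y$ onto a $\bP^1$-bundle. Let $u_1,\dots,u_n$ be the classes of its exceptional divisors, and put $k_i := A \cdot u_i$.
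Then $F \cdot u_i = 0$, and $B \cdot u_i = 1-k_i$ by (T1).
Lemma \ref{hirz} (1) and (\ref{pull}) give
\begin{align*}
1 = \tau_{\ast}A \cdot \tau_{\ast}B = 1 + \sum_{i=1}^n k_i(1-k_i).
\end{align*}
No term of the sum is positive, so every $k_i$ is $0$ or $1$.
Replace $u_i$ by $F-u_i$ whenever $k_i=0$.
The $u_i$ remain pairwise orthogonal $(-1)$-classes, and now
\begin{align*}
A \cdot u_i = 1, \qquad B \cdot u_i = F \cdot u_i = 0 .
\end{align*}
Put $h := L \cdot F$, $x_i := L \cdot u_i$ and $x_0 := 0$.
Applying (\ref{pos}) to $F$, $u_i$ and $F-u_i$, and renumbering, we may assume
\begin{align*}
0 = x_0 < x_1 \le \dots \le x_n < h .
\end{align*}

\smallskip
\noindent
{\bf Step 2:} (A test class).
Put $r := 1-A^2$.
Squaring (T1) gives $d = A^2+B^2+6$, that is, $n-r = 1-B^2$. Hence $0 \le r \le n$ by (T2).
The class
\begin{align*}
C := A - F + u_1 + \dots + u_r
\end{align*}
satisfies
\begin{align*}
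C \cdot A = C \cdot B = 0, \qquad C \cdot F = 1, \qquad
C \cdot u_i = \begin{cases} 0 & \text{if } i \le r, \\ 1 & \text{if } i > r. \end{cases}
\end{align*}
It follows that $C^2 = -1$ and $-K \cdot C = 1$. So $L \cdot C > 0$ by (\ref{pos}).

\smallskip
\noindent
{\bf Step 3:} (The coefficients).
Choose a rational number $\varepsilon > 0$ such that $n\varepsilon < L \cdot C$ and the interval $(x_r,x_r+\varepsilon]$ contains none of $x_1,\dots,x_n,h$. Put
\begin{align*}
a := x_r+\varepsilon, \qquad b := h-a, \qquad c_i := |a-x_i|, \qquad
e_i := \begin{cases} u_i & \text{if } x_i < a, \\ F-u_i & \text{if } x_i > a. \end{cases}
\end{align*}
The numbers $a,b,c_i$ are positive, and the $e_i$ are pairwise orthogonal $(-1)$-classes orthogonal to $F$.
In both cases of the definition, $c_i(e_i \cdot u_i) = x_i-a$.
Hence $L - aA - bB - \sum_i c_ie_i$ is orthogonal to $F,u_1,\dots,u_n$.
These $n+1$ classes are linearly independent and $\Pic(Y)$ has rank $n+2$, so their orthogonal complement is $\bQ F$.
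This gives (\ref{L}) for some $c \in \bQ$.

Finally, we intersect (\ref{L}) with $C$.
We have $C \cdot e_i = 0$ unless $i > r$ and $x_i = x_r$, in which case $C \cdot e_i = 1$ and $c_i = \varepsilon$.
Thus $c \ge L \cdot C - n\varepsilon > 0$.
\end{proof}

\subsection{The cylinder}

\begin{prop}\label{cyl}
The surface $S$ contains an $H$-polar cylinder.
\end{prop}

\begin{proof}
Apply Lemma \ref{contr} to the classes $e_i$ of Proposition \ref{decomp}.
We obtain $w \in W(Y)$ fixing $F$, and a birational morphism $\pi : Y \to V$ onto a $\bP^1$-bundle whose exceptional divisors $E_i$ have the classes $we_i$.
The triple $(F,wA,wB)$ is again a triangle, so by Lemma \ref{eff} there are effective divisors $A' \in |wA|$ and $B' \in |wB|$.
By Lemma \ref{hirz} (2), there is a fiber $F_0$ of $V$ such that the complement of the support of
\begin{align*}
\Delta := F_0 + \pi_{\ast}A' + \pi_{\ast}B'
\end{align*}
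is an affine cylinder in $V$. Consider the effective $\bQ$-divisor
\begin{align*}
\wD := aA' + bB' + c\,\pi^{\ast}F_0 + \sum_{i=1}^n c_iE_i .
\end{align*}
By (\ref{L}), its class is $wL = L$.

The divisor $\pi^{\ast}F_0 + A' + B'$ is anti-canonical, so it has intersection number $1$ with each $E_i$. Hence (\ref{pull}) gives
\begin{align*}
\pi^{\ast}\Delta = \pi^{\ast}F_0 + A' + B' + \sum_{i=1}^n E_i .
\end{align*}
As $a,b,c,c_i > 0$, we get $\Supp(\wD) = \pi^{-1}(\Supp(\Delta))$, and this set contains the exceptional locus of $\pi$.
So $U := Y \setminus \Supp(\wD)$ is isomorphic to the affine cylinder $V \setminus \Supp(\Delta)$.

Put $D := f_{\ast}\wD \sim_{\bQ} H$.
The divisor $f^{\ast}D - \wD$ is $f$-exceptional and numerically trivial, hence zero.
Therefore $U = f^{-1}(S \setminus \Supp(D))$.
Being affine, $U$ contains no complete curve, so $S \setminus \Supp(D)$ contains no singular point of $S$.
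Thus $S \setminus \Supp(D) \simeq U$ is an $H$-polar cylinder.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{5}

Let $S$ be a Du Val del Pezzo surface of degree $d \ge 2$, with minimal resolution $Y$.
Since $-K_S$ is ample, only one implication needs proof. Assume $-K_S \in \Ampc(S)$, and let $H \in \Amp(S)$.

If $Y$ is $\bP^2$, $\bF_0$ or $\bF_2$, then $S$ is the plane, a smooth quadric or a quadric cone.
Accordingly, $H$ is $\bQ$-linearly equivalent to a positive multiple of a line, to a positive combination of two meeting lines, or to a positive multiple of a line through the vertex.
In each case the complement is $\bA^2$.

Otherwise $d \le 8$.
By Theorem \ref{CPW}, if $d=3$ then $S$ is singular, so $Y$ contains a $(-2)$-curve.
By the same theorem, if $d=2$ then $S$ has a singular point not of type $\mathsf{A}_1$, and over this point there are two $(-2)$-curves with intersection number $1$.
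Hence $Y$ has a triangle by Proposition \ref{exist}, and $H \in \Ampc(S)$ by Proposition \ref{cyl}. \qed

\begin{rem}
The construction itself is independent of Theorem \ref{CPW}. It gives $\Ampc(S) = \Amp(S)$ for every Du Val del Pezzo surface of degree at least $2$ not listed in that theorem.
In particular, it also reproves the existence of anti-canonical polar cylinders in these surfaces, due to \cite{KPZ11,CPW16b}.
It does not apply in degree $1$, because a triangle forces $d = -K \cdot (F+A+B) \ge -K \cdot F = 2$.
\end{rem}

\end{document}
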